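\documentclass[10pt]{amsart}

\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cat}{\mathcal}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[A direct proof of a homotopy decomposition]{A direct proof of the homotopy
decomposition of a group of symplectomorphisms of $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anjos and Granja proved that the symplectomorphism group of $S^2\times S^2$, for area ratio in
$(1,2]$, is weakly equivalent to the amalgam of $SO(3)\times SO(3)$ and $S^1\times SO(3)$ over
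$SO(3)$. We give a short proof, starting from Abreu's description of the two strata of compatible
almost complex structures. It uses linear algebra at one point of the antidiagonal, the Thom
isomorphism, and the collapse of a tree. No Pontryagin rings or deformation theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

Give $M=S^2\times S^2$ the standard product symplectic form $\omega_\lambda$ for which the first
factor has area $\lambda\geq 1$ and the second has area $1$. We write $G_\lambda$ for its group of
symplectomorphisms and $\cat J_\lambda$ for the contractible space of compatible almost complex
structures, both with the $C^\infty$ topology.

The study of $G_\lambda$ through its action on $\cat J_\lambda$ goes back to Gromov \cite{Gr}, who
settled the case $\lambda=1$. Abreu \cite{Ab} found the rational cohomology of $G_\lambda$ for
$1<\lambda\leq 2$, and Abreu and McDuff \cite{AM} found it for all $\lambda$. In Abreu's range,
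Anjos \cite{An} determined the Pontryagin ring and the homotopy type of the underlying space, and
Anjos and Granja \cite{AG} then identified $G_\lambda$ up to homotopy as a topological group. The
purpose of this paper is to give a simpler proof of their theorem.

Assume from now on that $1<\lambda\leq 2$. Then $\cat J_\lambda$ is the union of an open stratum
$U_0$ and a closed stratum $U_1$. They contain standard K\"ahler structures $J_0$ and $J_1$, whose
stabilizers in $G_\lambda$ are $K_0=SO(3)\times SO(3)$, acting by rotations of the two spheres, and
$K_1=S^1\times SO(3)$. The intersection $K_{01}$ of the stabilizers is both the diagonal of $K_0$
and the second factor of $K_1$. Let
\[ P=K_0\amalg_{K_{01}}K_1 \]
be the pushout in topological groups, and let $\hocolim$ denote the double mapping cylinder. The
inclusions of the three subgroups in $G_\lambda$ induce a homomorphism
\begin{equation}\label{weqpush}
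\iota\colon P\lra G_\lambda
\end{equation}
and a map
\begin{equation}\label{weqclass}
\hocolim(BK_0\lla BK_{01}\lra BK_1)\lra BG_\lambda .
\end{equation}
In addition, any path $\gamma$ from $J_0$ to $J_1$ in the fixed set $\cat J_\lambda^{K_{01}}$ gives
a $G_\lambda$-equivariant map
\begin{equation}\label{hocomplex}
\hocolim(G_\lambda/K_0\lla G_\lambda/K_{01}\lra G_\lambda/K_1)\lra\cat J_\lambda,
\qquad [g,t]\mapsto g\cdot\gamma(t).
\end{equation}

\begin{thm}[Anjos--Granja]\label{main}
For $1<\lambda\leq 2$ the three assertions below are equivalent, and all are true.
\begin{enumerate}[(i)]
\item The homomorphism \eqref{weqpush} is a weak equivalence.
\item The map \eqref{weqclass} is a weak equivalence.
\item The map \eqref{hocomplex} is a weak equivalence, for every choice of $\gamma$.
\end{enumerate}
\end{thm}

We know of two earlier approaches. The proof in \cite{AG} starts from Anjos's computation of
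$H_*(G_\lambda;k)$ for all fields $k$. It computes $H_*(P;k)$, using Cohn's normal form for
amalgamated algebras, and compares the two rings. Anjos and Granja point out that it would be
preferable to obtain (iii) from the stratification itself, and that the obstacle is the lack of a
$G_\lambda$-invariant tubular neighborhood of $U_1$. Later, Abreu, Granja and Kitchloo \cite{AGK}
decomposed $BG_\lambda$ as an iterated homotopy pushout for every $\lambda$. They prove that the
integrable structures are transverse to the strata, identify the normal spaces by Kodaira--Spencer
theory, compute the normal representations by the Atiyah--Bott fixed point formula, and construct a
homotopical substitute for an action of $G_\lambda$ on a tubular neighborhood. In our range this
yields a decomposition as in (ii). To reach (i), one still needs the analysis of $BP$ in \cite{AG}.

The present proof takes from symplectic topology only the description of the two strata
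(Theorem \ref{abreu}), on which both earlier approaches also rest. Its main observation is that a
$K_{01}$-invariant almost complex structure lies in $U_1$ exactly when it preserves the tangent
plane of the antidiagonal at one point. In suitable coordinates this is a linear condition, and a
dimension count produces a plane transverse to $U_1$ that is rotated by $S^1\subset K_1$. If
$\gamma$ approaches $J_1$ inside this plane, the Thom isomorphism applies directly to
\eqref{hocomplex}, and no invariant neighborhood is required. To pass to (i) we contract the
Bass--Serre tree of $P$, which avoids computing any homology of $P$. The argument uses the fact
that there are only two strata, so it does not replace \cite{AGK} for $\lambda>2$.

Several ingredients have precedents. Abreu \cite{Ab} already used the duality between the
cohomology of $U_0$ and that of $U_1$. That nearby orbits of the circle link $U_1$ appears in
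\cite[Section 2]{An}, and its weight on the normal space is a special case of the computation in
\cite{AGK}, where normal slices are also used to compare stratified spaces. The tree of $P$ occurs
in \cite{AG} as a homotopy fiber. Contracting it by word length is a topological version of the
classical argument in \cite{Se}, in the spirit of the treatment of topological buildings by
Mitchell \cite{Mi} and Kitchloo \cite{Ki}.

\subsection{Organization of the paper}
Section 2 fixes notation for amalgams and their trees. In section 3 we contract the tree of $P$
and show that each of (i)--(iii) amounts to the weak contractibility of the source of
\eqref{hocomplex}. Section 4 proves that this space is weakly contractible.

\section{Amalgams and trees.}

As in \cite{AG}, we work with compactly generated spaces in the sense of Vogt \cite{Vo}. We put
$I=[0,1]$ and $G=G_\lambda$. Homology has integer coefficients.

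\subsection{The amalgam}
The group $P$ is the usual amalgamated product, with the finest topology for which all the
multiplication maps $K_{i_1}\times\cdots\times K_{i_n}\to P$ are continuous. This is the
construction of the pushout in \cite[Section 2]{AG}.

Let $L_0=SO(3)\times 1\subset K_0$ and $L_1=S^1\times 1\subset K_1$. Each $K_i$ is the semidirect
product $L_i\rtimes K_{01}$. A \emph{reduced word} is a possibly empty sequence of elements taken
alternately from $L_0\setminus\{1\}$ and $L_1\setminus\{1\}$, starting with either. The normal form
theorem \cite[I.1.2, Theorem 1]{Se} says that every coset in $P/K_{01}$ is represented by exactly
one reduced word. Consequently, every coset in $P/K_i$ is represented by exactly one reduced word
that does not end in a letter of $L_i$.

\subsection{The tree}
For $\Gamma=P$ or $G$, set
\[ T_\Gamma=\hocolim(\Gamma/K_0\lla\Gamma/K_{01}\lra\Gamma/K_1). \]
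Thus $T_\Gamma$ is the quotient of $\Gamma\times I$ by the relations
\[ [gh,t]=[g,t]\quad(h\in K_{01}),\qquad [gk,i]=[g,i]\quad(k\in K_i,\ i=0,1). \]
The space $T_G$ is the source of \eqref{hocomplex}. The space $T_P$ is the Bass--Serre tree, with a
topology that takes account of the topology of $P$.

If $K$ is one of $K_0,K_1,K_{01}$, then $\Gamma\to\Gamma/K$ is a principal $K$-bundle. For
$\Gamma=G$ this is Gleason's theorem \cite{Gl} that a free action of a compact Lie group on a
completely regular space is locally trivial. For $\Gamma=P$, the projections $K_i\to K_{01}$ and
the universal property give a continuous homomorphism $\rho\colon P\to K$ that is the identity on
$K$. Then $gK\mapsto g\rho(g)^{-1}$ is a global section.

\section{The classifying space of the amalgam.}

\begin{prop}\label{tree}
The space $T_P$ is contractible.
\end{prop}

\begin{proof}
Read the subscripts of $K_n$ and $L_n$ modulo $2$, and let $\bar n\in\{0,1\}$ be the parity of $n$.
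For $n\geq 0$ put $X_n=L_0\times L_1\times\cdots\times L_n$ and define
\[ q_n\colon X_n\times I\lra T_P,\qquad q_n(x_0,\ldots,x_n;t)=[x_0\cdots x_n,t]. \]
Let $T^n$ be the image of $q_n$, with the quotient topology from $X_n\times I$, and let
$T^{-1}=\{[1,0]\}$. Appending the letter $1$ shows that $T^{n-1}\subset T^n$ and that this inclusion
is continuous. A product $k_0\cdots k_n$ with $k_j\in K_j$ can be rewritten continuously as
$x_0\cdots x_nh$, with $x_j\in L_j$ and $h\in K_{01}$, by moving the $K_{01}$-components to the
right. By the definition of the topology of $P$, it follows that $T_P$ is the colimit of the $T^n$.

Let $Z_n\subset X_n$ be the set where $x_j=1$ for some $j\geq 1$, and let
\[ R_n=(X_n\times\{\bar n\})\cup(Z_n\times I). \]
Then $q_n$ restricts to a continuous map $R_n\to T^{n-1}$. For $n=0$ this restriction is constant.
For $n\geq 1$ we check it on finitely many closed pieces. Where $t=\bar n$ or $x_n=1$, we may
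delete $x_n$. Where $x_j=1$ with $0<j<n$, we replace the letters $x_{j-1},1,x_{j+1}$ by their
product and append a $1$. On each piece this factors $q_n$ continuously through $q_{n-1}$.

By the normal form theorem, each point of $T_P$ other than $[1,0]$ equals $q_n(x;t)$ for exactly
one $n$ and one $(x;t)\notin R_n$. Here $x$ is the reduced word representing the relevant coset,
preceded by $x_0=1$ if it does not begin with a letter of $L_0$. So $q_n$ maps the complement of
$R_n$ bijectively onto $T^n\setminus T^{n-1}$, and the natural map
\[ T^{n-1}\cup_{R_n}(X_n\times I)\lra T^n \]
is a continuous bijection. Its inverse is continuous because $T^n$ is a quotient of $X_n\times I$.

Give $L_0$ and $L_1$ cell structures in which $1$ is a vertex. Then $Z_n$ is a subcomplex of $X_n$,
so $R_n$ is a strong deformation retract of $X_n\times I$ \cite[Proposition 0.16]{Ha}. Hence
$T^{n-1}$ is a strong deformation retract of $T^n$. Perform the $n$-th deformation during the time
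interval $[2^{-n-1},2^{-n}]$. The resulting homotopy is continuous on each $T^n\times I$, hence on
$T_P\times I$, and it contracts $T_P$ to $[1,0]$.
\end{proof}

Let $Y=\hocolim(BK_0\lla BK_{01}\lra BK_1)$, where $B$ is Milnor's classifying space functor.

\begin{lemma}\label{borel}
For $\Gamma=P$ or $G$, the canonical map $\beta_\Gamma\colon Y\to B\Gamma$ is a weak equivalence if
and only if $T_\Gamma$ is weakly contractible.
\end{lemma}

\begin{proof}
Let $E=E\Gamma$ and let $K$ be one of $K_0,K_1,K_{01}$. Since $\Gamma\to\Gamma/K$ is a principal
bundle, so is $E\to E/K$. As $E$ is contractible, the natural map $BK\to E/K$ is a weak equivalence.
Double mapping cylinders preserve weak equivalences, so the first map in the factorization
\[ Y\lra\hocolim(E/K_0\lla E/K_{01}\lra E/K_1)=E\times_\Gamma T_\Gamma\lra B\Gamma \]
of $\beta_\Gamma$ is a weak equivalence. The second is a fiber bundle with fiber $T_\Gamma$ over a
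path connected base.
\end{proof}

\begin{cor}\label{equiv}
Each of the assertions (i)--(iii) of Theorem \ref{main} holds if and only if $T_G$ is weakly
contractible.
\end{cor}

\begin{proof}
For (iii) this is the contractibility of $\cat J_\lambda$, and for (ii) it is Lemma \ref{borel}. We
have $\beta_G=B\iota\circ\beta_P$, and $\beta_P$ is a weak equivalence by Proposition \ref{tree} and
Lemma \ref{borel}. So (ii) holds exactly when $B\iota$ is a weak equivalence. Since
$\pi_{k+1}(B\Gamma)\cong\pi_k(\Gamma)$ naturally, this is equivalent to (i).
\end{proof}

\section{The homotopy decomposition of $G_\lambda$.}

Let $A=[S^2\times\mathrm{pt}]$ and $F=[\mathrm{pt}\times S^2]$. By definition, $U_1$ consists of the
$J\in\cat J_\lambda$ that admit a $J$-holomorphic sphere in the class $A-F$, and $U_0$ is its
complement. Both sets are $G$-invariant. We use the following results of Abreu \cite{Ab}; see also
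\cite[Section 2]{AM}, and \cite{McD} for the $C^\infty$ setting and the tubular neighborhood.

\begin{thm}[Abreu, McDuff]\label{abreu}
Let $1<\lambda\leq 2$.
\begin{enumerate}[(a)]
\item For $J\in U_1$, the $J$-holomorphic sphere in the class $A-F$ is unique and embedded.
\item $U_1$ is a closed, co-oriented submanifold of codimension $2$ in the Fr\'echet manifold
$\cat J_\lambda$. It has an open neighborhood $N$ with a projection $r\colon N\to U_1$ that is a
bundle of open $2$-disks with zero section $U_1$.
\item The orbit maps $G/K_i\to U_i$, $g K_i\mapsto g\cdot J_i$, are weak equivalences.
\end{enumerate}
\end{thm}

No invariance of $N$ is asserted or needed.

\subsection{A transverse plane}
Give $M$ the metric $\omega_\lambda(\cdot,J_1\cdot)$. Let $V$ be the Fr\'echet space of smooth
symmetric endomorphisms of $TM$ that anticommute with $J_1$. The map
\[ V\lra\cat J_\lambda,\qquad S\mapsto J_1e^S \]
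is the usual global chart. Its inverse sends $J$ to the logarithm of the positive symmetric
endomorphism $J_1^{-1}J$. We use it to identify $\cat J_\lambda$ with $V$. Then $J_1$ is the origin
and $K_1$ acts linearly.

Let $\Sigma=\{(x,-x)\}\subset M$ be the antidiagonal. Fix $p\in\Sigma$ and put $\tau=T_p\Sigma$.

\begin{lemma}\label{test}
A $K_{01}$-invariant $J\in\cat J_\lambda$ lies in $U_1$ if and only if $J\tau=\tau$.
\end{lemma}

\begin{proof}
The orbits of $K_{01}$ on $M$ are $\Sigma$, the diagonal, and orbits of dimension $3$. If
$J\in U_1$, its embedded sphere in the class $A-F$ is $K_{01}$-invariant by uniqueness, so it is
either $\Sigma$ or the diagonal. The diagonal has class $\pm(A+F)$. Thus the sphere is $\Sigma$, and
$J\tau=\tau$.

Conversely, if $J\tau=\tau$, then $J$ preserves $T\Sigma$, because $K_{01}$ is transitive on
$\Sigma$. So $\Sigma$ is a $J$-holomorphic sphere. Its class is $\pm(A-F)$ and has positive area, so
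it is $A-F$.
\end{proof}

In particular, $\tau$ and its orthogonal complement $\nu\subset T_pM$ are complex lines for $J_1$.
Let $\Lambda$ be the real $2$-dimensional space of antilinear maps $\tau\to\nu$, and let
\[ \epsilon\colon V\lra\Lambda \]
be the linear map that takes $S$ to the component $\tau\to\nu$ of $S_p$. The structure $J_1e^S$
preserves $\tau$ if and only if $e^{S_p}$ does. Since $S_p$ is symmetric, this happens if and only
if $S_p$ preserves $\tau$. Lemma \ref{test} therefore says that
\begin{equation}\label{linear}
U_1\cap V^{K_{01}}=\ker\epsilon\cap V^{K_{01}}.
\end{equation}

\begin{lemma}\label{weight}
With one choice of sign, $\epsilon(z\cdot S)=z^{\pm1}\epsilon(S)$ for all $z\in S^1\subset K_1$ and
all $S\in V$.
\end{lemma}

\begin{proof}
The stabilizer of $p$ in $K_{01}$ has four fixed points in $M$. The circle commutes with $K_{01}$,
so it permutes these points, and being connected it fixes $p$. Hence it fixes
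$\Sigma=K_{01}\cdot p$ pointwise. It thus acts trivially on $\tau$ and by a unitary character on
$\nu$. This character is injective, because an isometry of $M$ that fixes $p$ and $T_pM$ is the
identity. So it is $z\mapsto z^{\pm1}$, and the formula follows.
\end{proof}

\begin{prop}\label{plane}
There is a $K_1$-invariant real plane $W\subset V^{K_{01}}$, transverse to $U_1$ at the origin, such
that $\epsilon\colon W\to\Lambda$ is an isomorphism.
\end{prop}

\begin{proof}
The tangent space $V_1$ of $U_1$ at the origin is a closed $K_1$-invariant subspace of $V$ of
codimension $2$. Averaging a linear section of $V\to V/V_1$ over $K_1$ gives a $K_1$-invariant plane
$W$ with $V=V_1\oplus W$. Every real $2$-dimensional representation of $SO(3)$ is trivial, so
$W\subset V^{K_{01}}$. If $S\in W$ and $\epsilon(S)=0$, then by \eqref{linear} the whole line $\R S$
lies in $U_1$. Hence $S\in V_1\cap W=0$. So $\epsilon|_W$ is injective, and both $W$ and $\Lambda$
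have dimension $2$.
\end{proof}

\subsection{Comparison of the strata}
We now choose the path $\gamma$ to fit this plane.

\begin{thm}\label{contractible}
The space $T=T_G$ is weakly contractible.
\end{thm}

\begin{proof}
Let $S_0\in V^{K_{01}}$ be the point corresponding to $J_0$. By \eqref{linear},
$\epsilon(S_0)\neq0$. Let $w\in W$ be the vector with $\epsilon(w)=\epsilon(S_0)$, and let $\gamma$
be the piecewise linear path in $V^{K_{01}}$ with
\[ \gamma(0)=S_0,\qquad\gamma(1/2)=w,\qquad\gamma(1)=0. \]
For $t<1$ we have $\epsilon(\gamma(t))\neq0$, so $\gamma(t)\in U_0$. Let
$f\colon T\to\cat J_\lambda$ be the map \eqref{hocomplex} given by this path, and put
$T_i=f^{-1}(U_i)$. Then $T_1$ is the end $G/K_1$ of the cylinder, and its complement $T_0$
deformation retracts onto the other end $G/K_0$. By Theorem \ref{abreu}(c),
\begin{equation}\label{strata}
f\colon T_i\lra U_i\quad\text{is a weak equivalence for } i=0,1.
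\end{equation}

By Lemma \ref{weight} and Proposition \ref{plane}, the group $K_1/K_{01}=S^1$ acts on $W$ by a
rotation of weight $\pm1$. Let $D\subset W$ be the open disk bounded by the orbit of $w$. Then
$[g,t]\mapsto[g,\gamma(t)]$ identifies the part of $T$ where $t>1/2$ with the disk bundle
\[ G\times_{K_1}D\lra G/K_1=T_1, \]
and on this bundle $f[g,v]=g\cdot v$. Each $g\in G$ acts on $\cat J_\lambda$ by a diffeomorphism
preserving $U_1$. So $f$ maps each fiber to a disk that meets $U_1$ only at its center, and meets it
transversally.

The base $G/K_1$ is metrizable, hence paracompact. We can therefore choose an open disk subbundle
$r'\colon N'\to T_1$, with radius a positive continuous function on $T_1$, such that
$f(N')\subset N$. Let $u\in H^2(N,N\setminus U_1)$ be the Thom class. Each point of $U_1$ has a
submanifold chart $O\subset N$ with $H_2(O,O\setminus U_1)\cong\Z$, and this group is generated by
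any small disk transverse to $U_1$. The class $u$ evaluates to $\pm1$ on a small disk in a fiber of
$N$, and hence on a generator. Thus $f^*u$ restricts to a generator on every fiber of $N'$; that is,
it is a Thom class for $N'$.

The maps $rf$ and $fr'$ from $N'$ to $U_1$ agree on the zero section, so they are homotopic. By
naturality of the cap product, the following square commutes:
\[
\xymatrix@C=6em{
H_k(N',N'\setminus T_1)\ar[r]^-{r'_*(f^*u\,\cap\,-)}\ar[d]_{f_*} & H_{k-2}(T_1)\ar[d]^{f_*}\\
H_k(N,N\setminus U_1)\ar[r]^-{r_*(u\,\cap\,-)} & H_{k-2}(U_1).
}
\]
The horizontal maps are Thom isomorphisms \cite[Section 5.7]{Sp}, and the right vertical map is an
isomorphism by \eqref{strata}. So the left vertical map is an isomorphism. By excision, so is
$f_*\colon H_*(T,T_0)\to H_*(\cat J_\lambda,U_0)$. The five lemma and the case $i=0$ of
\eqref{strata} now give $H_*(T)\cong H_*(\cat J_\lambda)$. Hence $T$ has the homology of a point.

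It remains to show that $\pi_1(T)$ is trivial. The groups $K=K_0,K_1,K_{01}$ are connected, so each
bundle $G\to G/K$ is bijective on $\pi_0$ and surjective on $\pi_1$. It follows that
$\pi_0(G)=\pi_0(T)$ is a point and, by van Kampen's theorem, that $\pi_1(G)\to\pi_1(T)$ is onto. The
fundamental group of a topological group is abelian, so $\pi_1(T)=H_1(T)=0$. By the Hurewicz
theorem, $T$ is weakly contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Corollary \ref{equiv} with Theorem \ref{contractible}.
\end{proof}

\begin{remark}
Anjos and Granja \cite[Section 4]{AG} deduce from (ii) that the space $G_\lambda$ is weakly
equivalent to $\Omega\Sigma^2SO(3)\times S^1\times SO(3)\times SO(3)$, where $\Sigma$ now denotes
suspension. This is the main theorem of \cite{An}. Since no result of \cite{An} was used above,
their deduction becomes an independent proof of that theorem.
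\end{remark}

\end{document}
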